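\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fy}{\mathfrak y}
\newcommand{\kk}{\mathsf k}
\newcommand{\CC}{\mathbb C}
\newcommand{\len}{\lambda}

\DeclareMathOperator{\eh}{e}
\DeclareMathOperator{\lm}{c_{LM}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\gr}{gr}

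\begin{document}

\title[Lech's inequality and the Jacobian ideal]{Lech's inequality for complete intersections and the Jacobian ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, for a complete intersection containing a field, the multiplicity of the ring in Lech's inequality can be replaced by an invariant of the Jacobian ideal. For a hypersurface of dimension $d$ with Milnor number $\mu$ the new factor is $\max\{1,\,3\mu^{1/(d+1)}/d\}$, and the constant $3$ cannot be lowered to $1$. We deduce numerical conditions under which a singular ring satisfies the same Lech inequality as a regular ring, and is therefore semistable in the sense of Mumford. They assume no genericity, and some of them allow non-isolated singularities.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring of dimension $d$. Lech proved in 1960 (\cite{Lech}) that the Hilbert--Samuel multiplicity and the colength of every $\m$-primary ideal $I$ satisfy
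\[
\eh(I)\leq d!\,\len(R/I)\eh(R).
\]
The constant is optimal when $R$ is regular. For a singular ring the factor $\eh(R)$ can be much too large. Our main result (Theorem~\ref{main}) replaces it, for complete intersections, by a quantity which compares the Jacobian ideal with the number of variables. In the case of a hypersurface $R=\kk[[x_0,\ldots,x_d]]/(f)$ over any field, with $d\geq1$ and finite Milnor number $\mu$, it reads
\begin{equation}\label{intro}
\eh(I)\leq d!\,\len(R/I)\cdot\max\left\{1,\ \frac{3\,\mu^{1/(d+1)}}{d}\right\}.
\end{equation}
Thus the singularity costs nothing when $\mu\leq(d/3)^{d+1}$. For the cone over a smooth complex hypersurface, $\mu^{1/(d+1)}=\eh(R)-1$, and (\ref{intro}) gives the optimal constant up to a factor which depends on neither the degree nor the dimension (Example~\ref{sharp}).

The optimal constant in Lech's inequality,
\[
\lm(R)=\sup_{I}\frac{\eh(I)}{d!\,\len(R/I)},
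\]
was introduced by Mumford in \cite{Mum}. He called $R$ \emph{semistable} if $\lm(R[[t]])=1$, and showed that all local rings of an asymptotically Chow semistable variety have this property. Ma and Smirnov developed the theory in \cite{MS}. They call $\lm(R)$ the \emph{Lech--Mumford constant}, and say that $R$ is \emph{Lech-stable} if $\lm(R)=1$; this implies semistability. By \cite[Theorem~B]{MS}, a Lech-stable complex complete intersection with an isolated singularity and $d\geq2$ has rational singularities. They also prove that rational double points of surfaces are Lech-stable. These results suggest the following question.

\begin{ques}\label{question}
Is every complex complete intersection with rational singularities Lech-stable?
\end{ques}

We do not settle Question~\ref{question}. We prove that the answer is affirmative when rationality is replaced by any one of the following stronger conditions. Here $R$ is defined by a regular sequence of length $r$ in $n=d+r$ variables.
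\begin{enumerate}[(a)]
\item $R$ is a hypersurface with $\mu\leq(d/3)^{d+1}$ (Corollary~\ref{milnor}). The bound $\mu\leq d^{d+1}$ would not suffice.
\item The tangent cone of $R$ is the cone over a smooth complete intersection in $\mathbb P^{n-1}$ whose degrees add up to at most $\frac23(n-1)$ (Corollary~\ref{cones}). Over $\CC$, such a cone is rational exactly when the sum is at most $n-1$.
\item $R$ is a complex algebraic singularity, and its singular subscheme has log canonical threshold at least $2+3\sqrt{rn}$ in $\CC^n$ (Theorem~\ref{lctthm}). For a hypersurface, a threshold larger than $2$ already implies rationality.
\end{enumerate}
The first two criteria hold in every characteristic, and the third allows non-isolated singularities. Each is a special case of an upper bound for $\lm(R)$. We also determine $\lm(R)$, up to a factor of order $\log d$, for all weighted homogeneous isolated complex hypersurface singularities (Proposition~\ref{weighted}).

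The earlier refinements of Lech's inequality are of a different kind. Huneke, Smirnov, and Validashti proved in \cite[Theorem~6.1]{HSV} that $\eh(I)$ may be replaced by $\eh(\m I)$ when $d\geq4$, keeping the factor $\eh(R)$. Ma and Smirnov \cite{MSuniform} lowered $\eh(R)$ by an unspecified positive amount. For isolated singularities the factor tends to $1$ as the colength grows, by \cite{HMQS} in positive characteristic and by \cite{CL} in general, but this does not control all ideals. In positive characteristic $\lm(R)$ is at most the Hilbert--Kunz multiplicity (see \cite[\S1]{HMQS}), which exceeds $1$ for every singular complete intersection.

Our starting point is the theorem of \cite{HSV}, which says that Lech's inequality for a regular ring of large dimension has room to spare. We express this room as a bound for the colength of an explicit ideal built from Frobenius powers. As in \cite{HSV}, the bound comes from comparing $I$ with $I:\m$. The ideal is stable under many differential operators, and these operators allow us to pass from the ambient regular ring to $R$ at the cost of a power of the Jacobian ideal. The room pays for this cost. A related use of the Jacobian ideal, through the Lipman--Sathaye theorem, appears in \cite{HMQS}, and the asymptotic inequality of that paper is an ingredient of our proof.

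Section~\ref{prelim} fixes the notation and contains two elementary lemmas. In Section~\ref{reduction} we reduce to positive characteristic. The estimate in the ambient ring is proved in Section~\ref{frobenius} and carried over to $R$ in Section~\ref{filtration}. The two are combined in Section~\ref{mainresult}. In the last section we take hyperplane sections, derive the criterion involving the log canonical threshold, and test the bounds on examples.

\section{Preliminaries}\label{prelim}

\subsection{Multiplicities}

Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq1$, and let $I,J$ be $\m$-primary ideals. For large $u$ and $w$ the length of $R/I^uJ^w$ is a polynomial in $u,w$, with leading form
\[
\frac1{d!}\sum_{i=0}^d\binom di\eh_i(I\mid J)\,u^iw^{d-i}
\]
(\cite{Bh}, \cite{T}). Rees and Sharp \cite{RS} proved that the mixed multiplicities in this formula satisfy
\begin{equation}\label{reessharp}
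\eh_i(I\mid J)\leq\eh(I)^{i/d}\eh(J)^{(d-i)/d},
\end{equation}
and hence that Minkowski's inequality holds:
\begin{equation}\label{minkowski}
\eh(IJ)^{1/d}\leq\eh(I)^{1/d}+\eh(J)^{1/d}.
\end{equation}
We give the unit ideal multiplicity zero, so that (\ref{minkowski}) holds for all ideals of finite colength. The symbol $\eh(R)$ always stands for $\eh(\m)$.

\subsection{Integrally closed ideals}

Our reference is \cite{SH}. Given a homomorphism $\gamma\colon R\to V$ to a discrete valuation ring with valuation $v$, we write $v(z)$ for $v(\gamma(z))$ and $v(I)$ for the least value of $v$ on $I$. An element $z$ lies in the integral closure $\overline I$ if and only if $v(z)\geq v(I)$ for all such homomorphisms. If $I$ is $\m$-primary, there are finitely many of them, the \emph{Rees valuations} of $I$, such that
\[
\overline{I^k}=\{z\in R\mid v(z)\geq k\,v(I)\text{ for every Rees valuation }v\}\qquad(k\geq1).
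\]
They satisfy $0<v(\m)<\infty$ (\cite[Chapters~6 and~10]{SH}). We write $\nu(I)$ for the minimal number of generators of $I$, and keep the letter $\mu$ for Milnor numbers.

\subsection{Lech-type inequalities}

The constant $\lm(R)$ is unchanged by completion, and $1\leq\lm(R)\leq\eh(R)$. Suppose that $d\geq2$, that $x\in\m$ is a non-zero divisor, and that $R_1=R/(x)$. By \cite[Lemma~2.6]{HSV},
\[
\len(R/I)=\len(R/(I:x))+\len(R_1/IR_1),\qquad \eh(I)\leq\eh(I:x)+d\eh(IR_1).
\]
Induction on the colength gives the known inequality
\begin{equation}\label{section}
\lm(R)\leq\lm(R/(x)).
\end{equation}

We use the asymptotic Lech inequality in the following form.

\begin{thm}[{\cite[Theorem~A(1)]{HMQS}}]\label{asymptotic}
Let $(R,\m)$ be a complete local ring of dimension $d\geq1$ and characteristic $p>0$, with perfect residue field. Assume that $R_P$ is regular for all primes $P\neq\m$. Then for every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that
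\[
\eh(K)\leq(1+\varepsilon)\,d!\,\len(R/K)+C_\varepsilon
\]
for all ideals $K$ of finite colength.
\end{thm}

In \cite{HMQS} this is stated without $C_\varepsilon$, for ideals of colength larger than some $N$. Lech's inequality covers the other ideals if we take $C_\varepsilon=d!\,N\eh(R)$.

The hypotheses of the main theorem are collected in the following setting.

\begin{setting}\label{setting}
Let $\kk$ be a field, and let $S=\kk[[x_1,\ldots,x_n]]$, $n\geq2$, with maximal ideal $\n$. Let $f_1,\ldots,f_r\in\n$ be a regular sequence with $0\leq r<n$. Put $R=S/(f_1,\ldots,f_r)$, $\m=\n R$, and $d=n-r$. The \emph{Jacobian ideal} $\fj=\fj(R)$ is the ideal of $R$ generated by the $r\times r$ minors of the matrix $(\partial f_i/\partial x_l)$; it is the unit ideal if $r=0$.

Let $\fb$ be an $\n$-primary ideal of $S$, let $a,s\geq0$ be integers, and let $0<\theta\leq1$. Put $\sigma=s+\theta(a+r)/2$. We assume that
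\begin{equation}\label{hypothesis}
\fb^aR\subseteq\overline{\fj}\qquad\text{and}\qquad\sigma\eh(\fb)^{1/n}\leq\frac{n-1}3,
\end{equation}
where $\eh(\fb)$ is computed in $S$.
\end{setting}

The inequality to be proved, for all $\m$-primary ideals $I$ of $R$, is
\begin{equation}\label{goal}
\theta^r\eh(\fb^sI)\leq d!\,\len(R/I).
\end{equation}

\subsection{Two lemmas}

The first lemma belongs to Watanabe's theory of $\m$-full ideals (\cite{W}; see also \cite[Theorem~2.3]{HSV}). We include the proof because we need it for an ideal of $S$ which becomes integrally closed only in $R$.

\begin{lem}\label{generators}
Let $S$ and $R$ be as in Setting~\ref{setting}, with $\kk$ infinite. Let $\fa\subseteq S$ be the preimage of an integrally closed $\m$-primary ideal $I$ of $R$. Then
\[
\nu(\fa)\leq n\,\len((\fa:\n)/\fa).
\]
\end{lem}

\begin{proof}
A general linear form $x$ has $v(x)=v(\m)$ for every Rees valuation $v$ of $I$. Hence $I:x=I:\m$, and so $\fa:x=\fa:\n$. An endomorphism of a module of finite length has kernel and cokernel of the same length. Therefore
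\[
\tau:=\len((\fa:\n)/\fa)=\len(S/(\fa,x))\geq1.
\]
The module $\fa/\n\fa$ lies in the kernel of $x$ on $S/\n\fa$. Writing $S_1=S/(x)$ and $\n_1=\n S_1$, we obtain
\[
\nu(\fa)\leq\len(S_1/\fa\n_1)=1+\len(\n_1/\fa\n_1)\leq1+(n-1)\tau\leq n\tau.\qedhere
\]
\end{proof}

The second lemma accounts for the number $3$ in (\ref{hypothesis}).

\begin{lem}\label{numeric}
If $n\geq2$ and $0\leq\kappa\leq(n-1)/3$, then $(1+\kappa)^n+n\kappa^n\leq n!$.
\end{lem}

\begin{proof}
We must show that $A_n+B_n\leq1$, where
\[
A_n=\frac{(n+2)^n}{3^n\,n!},\qquad B_n=\frac{(n-1)^n}{3^n\,(n-1)!}.
\]
We have $A_2=8/9$ and $B_2=1/9$. For $n\geq3$,
\[
\frac{A_{n+1}}{A_n}=\frac13\left(1+\frac1{n+2}\right)^{n+2}\frac{(n+2)^2}{(n+1)(n+3)}\leq\frac{\exp(1)}3\cdot\frac{25}{24}<1,
\]
so $A_n\leq A_3=125/162<0.78$. Put $m=n-1$ and $c=\log3-1$. Stirling's lower bound for $m!$ gives
\[
B_n\leq\frac{\sqrt m\,\exp(-cm)}{3\sqrt{2\pi}}.
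\]
The numerator is at most $(2c\exp(1))^{-1/2}<1.37$, so $B_n<0.19$.
\end{proof}

\section{Reduction to positive characteristic}\label{reduction}

In this section we show that it is enough to prove (\ref{goal}) in the presence of a Frobenius endomorphism. Since $R$ is Cohen--Macaulay, all the multiplicities involved can be written as colengths, and the reduction is a matter of linear algebra.

\begin{thm}\label{reductionthm}
Suppose that {\rm(\ref{goal})} holds in Setting~\ref{setting} whenever $\kk$ is algebraically closed of positive characteristic. Then it holds over every field.
\end{thm}

\begin{proof}
Replacing $\kk$ by its algebraic closure is a faithfully flat extension which preserves colengths, multiplicities, and (\ref{hypothesis}). So we may assume that $\kk$ is algebraically closed of characteristic zero. We may also replace $\fb$ by a minimal reduction, so that $\fb$ has $n$ generators.

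Write $(f)$ for $(f_1,\ldots,f_r)$. Let $\fa$ and $\fd$ be the preimages of $I$ and $\fj$ in $S$, and put $\fc=\fb^s\fa+(f)$. Choose $y_1,\ldots,y_d\in\fc$ which generate a reduction of $\fc R$, and put $\fy=(y_1,\ldots,y_d)+(f)$. For some $h\geq1$ we have
\begin{equation}\label{containments}
\begin{gathered}
(f)\subseteq\fa,\qquad\fy\subseteq\fc,\qquad\fc^{h+1}\subseteq\fy\,\fc^h+(f),\\
(\fd+\fb^a)^{h+1}\subseteq\fd\,(\fd+\fb^a)^h+(f),
\end{gathered}
\end{equation}
the last containment being the first condition in (\ref{hypothesis}). Moreover,
\begin{equation}\label{colengths}
\eh(\fb)=\len(S/\fb),\qquad\eh(\fb^sI)=\len(S/\fy),\qquad\len(R/I)=\len(S/\fa).
\end{equation}

Choose $M$ such that $\n^M$ is contained in $\fb$, in $\fy$, and in the right-hand side of each containment in (\ref{containments}). By Nakayama's lemma, these conditions on $\n^M$ can be checked modulo $\n^{M+1}$. Once they hold, the same is true of (\ref{containments}) and of the three colengths in (\ref{colengths}). Fix generators of $\fa$ and the $n$ generators of $\fb$. Then everything is determined by the ranks of finitely many matrices. Their entries are integer polynomials in the coefficients of the terms of degree at most $M+1$ of these generators, of the $f_i$, and of the $y_j$.

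Let $A\subseteq\kk$ be the $\mathbb Z$-algebra generated by these coefficients and by the inverses of all nonzero minors of the matrices. Truncate the chosen power series after degree $M+1$, and reduce them modulo a maximal ideal of $A$. We obtain data over a finite field, which we extend to its algebraic closure. The ranks are unchanged, so the new data satisfy (\ref{containments}) and have the same three colengths. The new ideal $\fy$ is generated by $n$ elements and is primary to the maximal ideal, so the new $f_i$ form a regular sequence. Now (\ref{containments}) shows that (\ref{colengths}) and (\ref{hypothesis}) remain true. Hence (\ref{goal}) holds for the new data, and neither of its sides has changed.
\end{proof}

\section{Frobenius powers in the ambient ring}\label{frobenius}

In this section and the next we work in Setting~\ref{setting}, with $\kk$ algebraically closed of characteristic $p>0$. We fix an integrally closed $\m$-primary ideal $I$ of $R$, denote its preimage in $S$ by $\fa$, and put $\fa'=\fa:\n$. For a power $q$ of $p$ we define
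\[
W_q=\fb^{\lceil\sigma q\rceil}\left(\fa^{[q]}+\n^q(\fa')^{[q]}\right).
\]
This ideal is contained in $\fb^{\lceil\sigma q\rceil}\fa^q$. Its advantage over the latter is that $I$ enters only through $q$-th powers, which behave as constants under differentiation. The next result says that the factor $\fb^{\lceil\sigma q\rceil}$ can be afforded: asymptotically, the colength of $W_q$ is no larger than that of $\fa^{[q]}$.

\begin{thm}\label{ambient}
We have
\[
\limsup_{q\to\infty}\frac{\len(S/W_q)}{q^n}\leq\len(R/I).
\]
\end{thm}

\begin{proof}
Put $B=\fb^{\lceil\sigma q\rceil}$ and $\tau=\len(\fa'/\fa)$, and consider the chain
\[
W_q\ \subseteq\ W_q+\fa^{[q]}=\fa^{[q]}+B\n^q(\fa')^{[q]}\ \subseteq\ (\fa')^{[q]}\ \subseteq\ S.
\]
The first quotient is killed by $B$ and generated by $\nu(\fa)$ elements, and $\nu(\fa)\leq n\tau$ by Lemma~\ref{generators}. The second is killed by $B\n^q$ and generated by $\tau$ elements. The third has length $q^n(\len(R/I)-\tau)$, because the Frobenius endomorphism of $S$ is flat. Therefore
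\begin{equation}\label{threeterms}
\frac{\len(S/W_q)}{q^n}\leq\len(R/I)-\tau\left(1-\frac{\len(S/B\n^q)}{q^n}-n\,\frac{\len(S/B)}{q^n}\right).
\end{equation}
Let $\kappa=\sigma\eh(\fb)^{1/n}$. As $q$ grows, $\len(S/B)/q^n$ tends to $\kappa^n/n!$, and by (\ref{reessharp}),
\[
\lim_{q\to\infty}\frac{\len(S/B\n^q)}{q^n}=\frac1{n!}\sum_{i=0}^n\binom ni\sigma^i\eh_i(\fb\mid\n)\leq\frac{(1+\kappa)^n}{n!}.
\]
By (\ref{hypothesis}) and Lemma~\ref{numeric}, the expression in parentheses in (\ref{threeterms}) has a non-negative limit.
\end{proof}

\begin{rem}
This is the only use of the second condition in (\ref{hypothesis}). So $(n-1)/3$ may be replaced there by the positive root $\kappa_n$ of the equation $(1+\kappa)^n+n\kappa^n=n!$. By Stirling's formula, $n/\kappa_n$ tends to $\exp(1)$.
\end{rem}

\section{The filtration by the defining equations}\label{filtration}

We now cut $S/W_q$ into cyclic $R$-modules. Order $\mathbb N^r$ by declaring that $\alpha\prec\beta$ if $|\alpha|<|\beta|$, or if $|\alpha|=|\beta|$ and the first nonzero entry of $\beta-\alpha$ is positive. This total order is compatible with addition. Write $f^\alpha=f_1^{\alpha_1}\cdots f_r^{\alpha_r}$, and let $F_\alpha$ be the ideal of $S$ generated by all $f^\beta$ with $\beta\succ\alpha$.

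The ideal $(W_q+F_\alpha):f^\alpha$ contains $W_q$ and $f_1,\ldots,f_r$. Let $K_\alpha$ be its image in $R$; it depends on $q$ and has finite colength. We have
\[
R/K_\alpha\cong\frac{W_q+F_\alpha+(f^\alpha)}{W_q+F_\alpha},
\]
and $F_\beta+(f^\beta)\subseteq F_\alpha$ whenever $\beta\succ\alpha$. So these modules are distinct steps in one filtration of $S/W_q$, and
\begin{equation}\label{sum}
\sum_\alpha\len(R/K_\alpha)\leq\len(S/W_q).
\end{equation}
To show that the ideals $K_\alpha$ are small, we differentiate in directions transversal to the zero set of the $f_i$.

\begin{lem}\label{valuation}
Let $R\to V$ be a homomorphism to a discrete valuation ring, with $0<v(\m)<\infty$. There are integers $\delta_1,\ldots,\delta_r\geq0$ with sum $v(\fj)$ such that
\[
v(K_\alpha)\geq q\,v(I)+\sigma q\,v(\fb)-\sum_{i=1}^r\alpha_i\big(\delta_i+v(\fb)\big)
\]
for all $\alpha\in\{0,\ldots,q-1\}^r$.
\end{lem}

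\begin{proof}
Let $\gamma\colon S\to V$ be the composite map, and let $\pi$ generate the ideal $\gamma(\fb)V$. By (\ref{hypothesis}), $v(\fj)\leq a\,v(\fb)$ is finite. Column operations over $V$ bring the $r\times n$ matrix $(\gamma(\partial f_i/\partial x_l))$ to the form $(M\mid0)$, where $M=(m_{ij})$ is a lower triangular $r\times r$ matrix. They do not change the ideal of maximal minors, so the numbers $\delta_i=v(m_{ii})$ have sum $v(\fj)$. Write
\[
m_{ij}=\sum_{l=1}^n\gamma(\partial f_i/\partial x_l)\,c_{lj},\qquad c_{lj}\in V.
\]

We define a ring homomorphism $\Theta\colon S\to V[[t]]=V[[t_1,\ldots,t_r]]$. First send $h(x)$ to its Taylor expansion $h(x+u)\in S[[u_1,\ldots,u_n]]$. Then apply $\gamma$ to the coefficients and substitute $u_l=\pi\sum_jc_{lj}t_j$. For every $h\in S$,
\[
\Theta(h)\equiv\gamma(h)\pmod{\pi\,(t_1,\ldots,t_r)}.
\]
Since $\fb\subseteq\n$, it follows that $\Theta(\fb)\subseteq\pi V[[t]]$ and $\Theta(\n)\subseteq\gamma(\n)V[[t]]$. It also follows that $\Theta(h^q)\equiv\gamma(h)^q$ modulo $(t_1^q,\ldots,t_r^q)$. As $\n\fa'\subseteq\fa$, we conclude that
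\begin{equation}\label{thetaW}
\Theta(W_q)\subseteq\pi^{\lceil\sigma q\rceil}\gamma(\fa)^q\,V[[t]]+(t_1^q,\ldots,t_r^q).
\end{equation}

On the other hand $\gamma(f_i)=0$, so
\[
\Theta(f_i)=\pi(m_{i1}t_1+\cdots+m_{ii}t_i)+\text{terms of degree at least two}.
\]
The least term of this series with respect to $\prec$ is $\pi m_{ii}t_i$. Hence the least term of $\Theta(f^\beta)$ is $\prod_i(\pi m_{ii})^{\beta_i}t^\beta$, for every $\beta$. In particular, the monomial $t^\alpha$ does not occur in any element of $\Theta(F_\alpha)$.

Let $z\in S$ map to $K_\alpha$, and write $zf^\alpha=w+g$ with $w\in W_q$ and $g\in F_\alpha$. By the last paragraph, the coefficient of $t^\alpha$ in $\Theta(w)$ is $\gamma(z)\prod_i(\pi m_{ii})^{\alpha_i}$. All the $\alpha_i$ are less than $q$, so (\ref{thetaW}) shows that this coefficient has value at least $q\,v(I)+\sigma q\,v(\fb)$.
\end{proof}

The individual numbers $\delta_i$ vary from one valuation to another, and we control only their sum. For this reason we pair opposite points of a cube.

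\begin{thm}\label{cube}
Let $N=\lfloor\theta(q-1)\rfloor$. Then
\[
\sum_{\alpha\in\{0,\ldots,N\}^r}\eh(K_\alpha)\geq(N+1)^r\,q^d\eh(\fb^sI).
\]
\end{thm}

\begin{proof}
For $\alpha$ in the cube put $\alpha^*=(N,\ldots,N)-\alpha$. Let $v$ be a Rees valuation of $\fb^sI$. By Lemma~\ref{valuation} and the inequality $v(\fj)\leq a\,v(\fb)$,
\begin{align*}
v(K_\alpha K_{\alpha^*})&\geq2q\,v(I)+2\sigma q\,v(\fb)-N\big(v(\fj)+r\,v(\fb)\big)\\
&\geq2q\,v(I)+\big(2\sigma-\theta(a+r)\big)q\,v(\fb)=2q\,v(\fb^sI).
\end{align*}
Thus $K_\alpha K_{\alpha^*}\subseteq\overline{(\fb^sI)^{2q}}$, and (\ref{minkowski}) gives
\[
\eh(K_\alpha)^{1/d}+\eh(K_{\alpha^*})^{1/d}\geq2q\eh(\fb^sI)^{1/d}.
\]
By convexity of the $d$-th power, $\eh(K_\alpha)+\eh(K_{\alpha^*})\geq2q^d\eh(\fb^sI)$. It remains to sum over $\alpha$ and divide by two.
\end{proof}

\section{The main result}\label{mainresult}

We can now put the two estimates together. For ease of reference we repeat the hypotheses.

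\begin{thm}\label{main}
Let $\kk$ be a field and $S=\kk[[x_1,\ldots,x_n]]$ with $n\geq2$. Let $R=S/(f_1,\ldots,f_r)$ be a complete intersection of dimension $d=n-r\geq1$, with maximal ideal $\m$ and Jacobian ideal $\fj$. Let $\fb\subseteq S$ be primary to the maximal ideal, and let $a\geq0$ be an integer with $\fb^aR\subseteq\overline{\fj}$. If an integer $s\geq0$ and a real number $0<\theta\leq1$ satisfy
\[
\left(s+\frac{\theta(a+r)}2\right)\eh(\fb)^{1/n}\leq\frac{n-1}3,
\]
then every $\m$-primary ideal $I$ of $R$ satisfies
\[
\theta^r\eh(\fb^sI)\leq d!\,\len(R/I).
\]
In particular,
\begin{equation}\label{mainbound}
\lm(R)\leq\max\left\{1,\ \frac{3(a+r)\eh(\fb)^{1/n}}{2(n-1)}\right\}^r.
\end{equation}
\end{thm}

\begin{proof}
By Theorem~\ref{reductionthm} we may assume that $\kk$ is algebraically closed of characteristic $p>0$. Passing from $I$ to $\overline I$ preserves $\eh(\fb^sI)$ and does not increase the colength, so we may assume that $I$ is integrally closed.

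Since $\fb^aR\subseteq\overline{\fj}$, no prime $P\neq\m$ contains $\fj$. By the Jacobian criterion $R_P$ is regular for all such $P$, so Theorem~\ref{asymptotic} applies to $R$. Fix $\varepsilon>0$, and let $N=\lfloor\theta(q-1)\rfloor$. Theorem~\ref{cube}, Theorem~\ref{asymptotic}, and (\ref{sum}) give
\[
(N+1)^r\big(q^d\eh(\fb^sI)-C_\varepsilon\big)\leq(1+\varepsilon)\,d!\sum_{\alpha}\len(R/K_\alpha)\leq(1+\varepsilon)\,d!\,\len(S/W_q).
\]
Divide by $q^n=q^rq^d$ and let $q$ tend to infinity. By Theorem~\ref{ambient},
\[
\theta^r\eh(\fb^sI)\leq(1+\varepsilon)\,d!\,\len(R/I).
\]
As $\varepsilon$ is arbitrary, the first assertion follows. For (\ref{mainbound}), take $s=0$ and the largest $\theta$ allowed.
\end{proof}

\begin{rem}
When $r=a=0$, $\fb=\n$, and $s=1$, the hypothesis of Theorem~\ref{main} is exactly $d\geq4$. The conclusion is then the case of a power series ring in \cite[Theorem~6.1]{HSV}, to which that theorem is reduced in \cite[\S3]{HSV}.
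\end{rem}

There are two natural choices for $\fb$. The first is the ideal of partial derivatives.

\begin{cor}\label{milnor}
Let $R=\kk[[x_0,\ldots,x_d]]/(f)$ be a hypersurface of dimension $d\geq1$ with finite Milnor number
\[
\mu=\dim_\kk\kk[[x_0,\ldots,x_d]]/(\partial f/\partial x_0,\ldots,\partial f/\partial x_d).
\]
Then {\rm(\ref{intro})} holds for all $\m$-primary ideals $I$. In particular, $R$ is Lech-stable if $\mu\leq(d/3)^{d+1}$.
\end{cor}

\begin{proof}
If $\mu=0$, then $R$ is regular. Otherwise the partial derivatives generate a parameter ideal $\fb$ with $\eh(\fb)=\mu$ and $\fb R=\fj$. Apply (\ref{mainbound}) with $a=r=1$.
\end{proof}

The second choice is the maximal ideal. It shows that $R$ is Lech-stable whenever $\m^a\subseteq\overline{\fj}$ with $a+r\leq\frac23(n-1)$. For cones we obtain the following statement, in which the local ring need not contain a field.

\begin{cor}\label{cones}
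Let $(R,\m,\kk)$ be a Noetherian local ring of dimension $d\geq1$. Suppose that $\gr_\m(R)=\kk[x_1,\ldots,x_n]/(f_1,\ldots,f_r)$, where $n=d+r\geq2$ and the $f_i$ are forms of degrees $D_i$ defining a smooth complete intersection in $\mathbb P^{n-1}_\kk$. Put $D=D_1+\cdots+D_r$. Then
\[
\lm(R)\leq\max\left\{1,\ \frac{3D}{2(n-1)}\right\}^r.
\]
If $s\geq0$ is an integer with $2s+D\leq\frac23(n-1)$, then $\eh(\m^sI)\leq d!\,\len(R/I)$ for all $\m$-primary ideals $I$.
\end{cor}

\begin{proof}
Let $G=\gr_\m(R)$, with maximal homogeneous ideal $\mathfrak M$, and let $I^*\subseteq G$ be the ideal of leading forms of $I$. Then $\len(G/I^*)=\len(R/I)$. Also $(\mathfrak M^sI^*)^k\subseteq((\m^sI)^k)^*$ for all $k$, so $\eh(\m^sI)\leq\eh(\mathfrak M^sI^*)$. Hence we may replace $R$ by the completion of $G$. The Jacobian ideal of $G$ has finite colength and is generated by forms of degree $a=D-r$, so it is a reduction of $\mathfrak M^a$. Apply Theorem~\ref{main} with $\fb=\n$.
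\end{proof}

For instance, the cone over any smooth complete intersection of $r$ quadrics in $\mathbb P^{3r}$ is Lech-stable, although its multiplicity is $2^r$.

\section{Hyperplane sections and log canonical thresholds}\label{thresholds}

Theorem~\ref{main} applies only to isolated singularities. In this section we remove that restriction by means of (\ref{section}). Let $S$ and $R$ be as in Setting~\ref{setting}, with $\kk$ infinite and $R$ not regular. Let $\fd\subseteq\n$ be the preimage of $\fj$, so that $\fd$ defines the singular subscheme. For $1\leq i\leq n$ put
\[
\mu_i=\min\len\big(S/(g_1,\ldots,g_i,l_1,\ldots,l_{n-i})\big),
\]
where the $g_j$ range over $\fd$ and the $l_j$ over the linear forms. This number is finite when $i$ is at most the height of $\fd$. For an isolated complex hypersurface singularity, $\mu_1=\eh(R)-1,\mu_2,\ldots,\mu_n=\mu$ are the Milnor numbers of the general linear sections studied by Teissier in \cite{T}.

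The next lemma is a form of Teissier's idealistic Bertini theorem (\cite{T2}). We give a proof which works in all characteristics.

\begin{lem}\label{bertini}
Suppose that $d\geq2$. Let $x$ be a general linear form and $R_1=R/(x)$. Then $\fj(R)R_1\subseteq\overline{\fj(R_1)}$.
\end{lem}

\begin{proof}
Put $\xi_l=\sum_i(\partial f_i/\partial x_l)T_i$, and let $\mathcal R=R[\xi_1,\ldots,\xi_n]\subseteq R[T_1,\ldots,T_r]$. Every minimal prime of $\mathcal R$ is contracted from a minimal prime of $R[T]$. So it does not contain $\m$, and the quotient by it has dimension at most $d+r$, by the dimension inequality. Thus $\mathcal R/\m\mathcal R$ has dimension at most $n-1$. After a general linear change of coordinates, with $x=x_n$, the elements $\xi_1,\ldots,\xi_{n-1}$ therefore generate an ideal of finite colength in $\mathcal R/\m\mathcal R$. By Nakayama's lemma, $\xi_n$ is integral over $R[\xi_1,\ldots,\xi_{n-1}]$.

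Let $R\to V$ be a homomorphism to a discrete valuation ring. The images of $\xi_1,\ldots,\xi_{n-1}$ span a free module $E$ of linear forms in $V[T]$. The ring $V[E]$ is a polynomial ring over $V$ on linearly independent linear forms, so it is integrally closed in $V[T]$. Hence the image of $\xi_n$ lies in $E$. It follows that $\fj V$ is generated by the maximal minors of the first $n-1$ columns of the Jacobian matrix. So $\fj$ is integral over the ideal of these minors, whose image in $R_1$ is $\fj(R_1)$.
\end{proof}

\begin{thm}\label{sections}
For every $i$ with $r<i\leq n$,
\[
\lm(R)\leq\max\left\{1,\ \frac{3(r+1)\,\mu_i^{1/i}}{2(i-1)}\right\}^r.
\]
\end{thm}

\begin{proof}
We may assume that $\mu_i$ is finite. Fix $g_1,\ldots,g_i\in\fd$ for which the minimum $\mu_i$ is attained. By upper semicontinuity of colength, it is then attained on a nonempty open set of tuples $(l_1,\ldots,l_{n-i})$. Choose a tuple in this set, one form at a time, so that each form is a non-zero divisor modulo the previous ones and Lemma~\ref{bertini} applies at each step. Let $S'$ and $R'$ be the quotients of $S$ and $R$ by these forms. Then $S'$ is a power series ring in $i$ variables, and $\fb=(g_1,\ldots,g_i)S'$ satisfies $\eh(\fb)=\mu_i$ and $\fb R'\subseteq\overline{\fj(R')}$. Apply (\ref{mainbound}) to $R'$ with $a=1$, and use (\ref{section}).
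\end{proof}

Now let $\kk=\CC$ and let the $f_i$ be polynomials. Write $\lct(\fd)$ for the log canonical threshold of $\fd$ at the origin of $\CC^n$. A large threshold forces the numbers $\mu_i$ to be small. The argument is a variant of Helmke's bound for the multiplicity of a log canonical center (\cite{He}).

\begin{lem}\label{binomial}
If $1\leq i<\lct(\fd)$, then $\mu_i\leq\binom{n-1}i$.
\end{lem}

\begin{proof}
We work on a small Zariski neighborhood $U$ of the origin. Let $\rho\colon Y\to U$ be a log resolution of $\fd$ which is an isomorphism outside $V(\fd)$, and write $\fd\mathcal O_Y=\mathcal O_Y(-F)$. Let $g_1,\ldots,g_i$ be general linear combinations of polynomial generators of $\fd$, and let $Z\subseteq U$ be the subscheme that they define. The codimension of $V(\fd)$ is at least $\lct(\fd)>i$. So, by Bertini's theorem, $Z$ is a reduced complete intersection of codimension $i$ through the origin.

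The divisor of $g_j$ on $Y$ is $F+G_j$, where $G_j$ is a general member of a free linear system. Hence $\widetilde Z=G_1\cap\cdots\cap G_i$ is smooth and has no component inside $F$, and $\widetilde Z\to Z$ is a resolution. By adjunction, a generator of $\omega_Z$ pulls back to a rational form on $\widetilde Z$ with divisor $(K_{Y/U}-iF)|_{\widetilde Z}$. Since $i<\lct(\fd)$, the coefficients of $K_{Y/U}-iF$ are integers larger than $-1$, so this divisor is effective. Therefore $\rho_*\omega_{\widetilde Z}=\omega_Z$. This forces the conductor of $Z$ to be trivial, and then Kempf's criterion (\cite[Lemma~5.12]{KM}) shows that $Z$ has rational singularities.

A rational singularity of dimension $k\geq1$ and embedding dimension at most $n$ has multiplicity at most $\binom{n-1}{k-1}$ (\cite[Theorem~3.1]{HW}). Here $k=n-i$. As $Z$ is Cohen--Macaulay, its multiplicity at the origin is the colength of $n-i$ general linear forms on $Z$.
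\end{proof}

\begin{thm}\label{lctthm}
Let $R$ be the completed local ring at a singular point of a complete intersection of codimension $r<n$ in $\CC^n$, and let $c=\lct(\fd)$. If $c>r+1$, then
\[
\lm(R)\leq\max\left\{1,\ \frac{9rn}{(c-2)^2}\right\}^r.
\]
In particular, $R$ is Lech-stable if $c\geq2+3\sqrt{rn}$.
\end{thm}

\begin{proof}
Let $i$ be the largest integer less than $c$. Then $r<i<n$ and $i\geq c-1$. By Lemma~\ref{binomial}, $\mu_i\leq\binom ni\leq(3n/i)^i$. Since $r\geq1$,
\[
\frac{3(r+1)\,\mu_i^{1/i}}{2(i-1)}\leq\frac{9rn}{i(i-1)}\leq\frac{9rn}{(c-2)^2},
\]
and Theorem~\ref{sections} applies. For the last assertion note that $2+3\sqrt{rn}>r+1$.
\end{proof}

\begin{rem}
Let $r=1$, and let $J$ be the ideal of partial derivatives of $f=f_1$. By \cite{CKM}, the hypersurface has rational singularities if and only if $\lct((f)+J^2)>1$. As $\fd^2\subseteq(f)+J^2$, this holds when $c>2$. An affirmative answer to Question~\ref{question} would therefore remove the term $3\sqrt n$ from the criterion of Theorem~\ref{lctthm}, leaving the condition $c>2$.
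\end{rem}

\subsection{Examples}

We finish by comparing our upper bounds with a lower bound. The method of the next lemma, which tests $\lm(R)$ against a Hilbert series, is taken from \cite{MS}.

\begin{lem}\label{lower}
Let $R=S/(f_1,\ldots,f_r)$ be a complete intersection with $1\leq r<n$. Suppose that the $f_i$ are weighted homogeneous of degrees $D_i$ for positive rational weights $w_1,\ldots,w_n$, and put $w=w_1+\cdots+w_n$. Then
\[
\lm(R)\geq\left(\frac{2r}{3w}\right)^rD_1\cdots D_r.
\]
\end{lem}

\begin{proof}
For $u>0$ let $I_u$ be the ideal generated by the forms of weight at least $u$, and put $\Delta=\prod_iD_i/\prod_jw_j$. Then $d!\,\len(R/I_u)/u^d$ tends to $\Delta$ as $u$ grows. Since $I_u^k\subseteq I_{ku}$, we have $\eh(I_u)\geq\Delta u^d$, and so
\[
\lm(R)\,\len(R/I_u)\geq\Delta u^d/d!.
\]
Multiply by $t\exp(-tu)$, where $t>0$, and integrate over $u$. The Hilbert series of $R$ appears on the left:
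\[
\lm(R)\,\frac{\prod_i(1-\exp(-D_it))}{\prod_j(1-\exp(-w_jt))}\geq\frac{\Delta}{t^d}.
\]
The numerator on the left is at most $1$, and $1-\exp(-y)\geq y\exp(-y/2)$ for $y\geq0$. Hence $\lm(R)\geq D_1\cdots D_r\,t^r\exp(-wt/2)$. Take $t=2r/w$.
\end{proof}

\begin{prop}\label{weighted}
Let $f\in\CC[x_1,\ldots,x_n]$, $n=d+1\geq2$, be weighted homogeneous of degree one for positive rational weights with sum $w$, and suppose that the origin is an isolated critical point of $f$. Then $R=S/(f)$ satisfies
\[
\max\left\{1,\ \frac2{3w}\right\}\leq\lm(R)\leq\max\left\{1,\ \frac{5+3\log d}{w}\right\}.
\]
\end{prop}

Recall that $R$ has rational singularities if and only if $w>1$.

\begin{proof}
The lower bound is Lemma~\ref{lower}. For the upper bound, order the weights so that $w_1\geq\cdots\geq w_n$, and let $J$ be the ideal of partial derivatives. These are forms of weights $1-w_l\in(0,1)$, and each $x_j$ satisfies a weighted homogeneous equation of integral dependence over the algebra that they generate. The $k$-th coefficient of this equation has weight $kw_j$, so it is a combination of products of at least $kw_j$ partial derivatives. It follows that $v(x_j)\geq w_jv(J)$ for every homomorphism from $S$ to a discrete valuation ring. Thus $x_j^{N/w_j}\in\overline{J^N}$ for sufficiently divisible $N$. Setting $x_{i+1}=\cdots=x_n=0$ and taking a minimal reduction of the image of $J$, we find that
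\[
\mu_i\leq\frac1{w_1\cdots w_i}\leq w_i^{-i}.
\]

Suppose that $c=\lm(R)>1$. By Theorem~\ref{sections}, $cw_i\leq3/(i-1)$ for $2\leq i\leq n$. By Lech's inequality, $c\leq\ord(f)\leq\mu_1+1\leq2/w_1$. Adding these estimates gives
\[
cw\leq2+3\sum_{k=1}^d\frac1k\leq5+3\log d.\qedhere
\]
\end{proof}

\begin{ex}\label{sharp}
Let $R$ be the completed cone over a smooth complete intersection of $r\geq1$ hypersurfaces of the same degree $b$ in $\mathbb P^{n-1}$. Corollary~\ref{cones} and Lemma~\ref{lower} give
\[
\max\left\{1,\ \frac23\cdot\frac{rb}n\right\}\leq\lm(R)^{1/r}\leq\max\left\{1,\ \frac32\cdot\frac{rb}{n-1}\right\},
\]
whereas Lech's inequality gives only $\lm(R)^{1/r}\leq b$. So both the exponent $r$ and the denominator $n-1$ in (\ref{mainbound}) are of the right order.

Now take $r=1$, $\kk=\CC$, and $b=d+1$, so that $\mu=d^{d+1}$. For large $k$,
\[
d!\,\len(R/\m^k)=d!\sum_{j=0}^d\binom{k-j+d-1}d=(d+1)k^d-\binom{d+1}2k^{d-1}+O(k^{d-2}).
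\]
This is eventually less than $\eh(\m^k)=(d+1)k^d$, so $R$ is not Lech-stable. Hence in no dimension can the constant $3$ in (\ref{intro}) be replaced by $1$.
\end{ex}

\end{document}
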